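\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RCD}{{\sf RCD}}
\newcommand{\AVR}{{\sf AVR}}
\newcommand{\HH}{{\sf H}}
\newcommand{\KK}{{\sf K}}
\newcommand{\GG}{{\sf G}}
\newcommand{\sd}{{\sf d}}
\newcommand{\sm}{{\sf m}}
\newcommand{\sv}{{\sf v}}
\newcommand{\dm}{\,{\rm d}{\sf m}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\Id}{{\rm Id}}

\title[Hypercontractivity with an optimal remainder]{Hypercontractivity on $\RCD(0,N)$ spaces: optimal remainder, monotonicity and non-rigidity}
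\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen the sharp hypercontractivity estimate of Honda, Krist\'aly, and P\^irvuceanu on $\RCD(0,N)$ spaces by a geometric remainder term. The remainder is the $N$-th power of a volume excess, and this power is optimal for all $N>1$ and $1<p<q<\infty$. Without any assumption on the volume growth, we prove that the normalized $L^p$--$L^q$ norm of the heat flow is monotone in time for all $1\le p<q\le\infty$, and we compute its limit at time zero. The operator norm equals the sharp bound precisely when a pointed limit of the space is a cone with the same asymptotic volume ratio. The space itself need not be a cone: we construct a metric of positive Ricci curvature on $\mathbb R^3$ for which equality holds for all exponents and all times. This manifold has Euclidean volume growth and no isoperimetric set of any volume. We also solve the two rigidity problems posed by the above authors.
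\end{abstract}

\maketitle

\section{Introduction and Results}

Under non-negative Ricci curvature, the speed at which heat spreads is governed by the volume of balls, see Li \cite{Li} and Ni \cite{Ni}. On a metric measure space $(X,\sd,\sm)$ with heat flow $(\HH_t)_{t\ge0}$, this speed is measured by the operator norms
$$\|\HH_t\|_{p,q}=\sup_{\|f\|_{L^p}\le1}\|\HH_tf\|_{L^q},\qquad 1\le p<q\le\infty,$$
and one would like to know them as precisely as possible at each time $t>0$. Throughout the paper we write $\delta=\frac1p-\frac1q$.

Since the work of Gross \cite{Gross}, such norms have been estimated through logarithmic Sobolev inequalities. Bakry's refinement of this method, see \cite{BCL,BGL}, recovers the exact value of the norm on $\mathbb R^N$, which is
$$\KK_{p,q}(t)=\frac{{\sf M}(p,q)^{\frac N2}}{(4\pi t)^{\frac{N\delta}2}},\qquad
{\sf M}(p,q)=\frac{p^{\frac1p}\big(1-\frac1p\big)^{1-\frac1p}}{q^{\frac1q}\big(1-\frac1q\big)^{1-\frac1q}}\,\delta^\delta,$$
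with the limiting values understood if $p=1$ or $q=\infty$.

Now let $(X,\sd,\sm)$ be an $\RCD(0,N)$ space, $N>1$. With $\omega_N=\pi^{N/2}/\Gamma(N/2+1)$, put
$$\sv_x(r)=\frac{\sm(B_r(x))}{\omega_Nr^N},\qquad \sv(r)=\inf_{x\in X}\sv_x(r).$$
Both functions are non-increasing, and they tend to the asymptotic volume ratio $\AVR(X)$ as $r\to\infty$. Building on the logarithmic Sobolev inequality of Balogh, Krist\'aly, and Tripaldi \cite{BKT}, Honda, Krist\'aly, and P\^irvuceanu \cite[Theorem 1.1]{HKP} proved that
\begin{equation}\label{HKP}
\|\HH_t\|_{p,q}\le\KK_{p,q}(t)\,\AVR(X)^{-\delta},\qquad\forall t>0,
\end{equation}
and that $\|\HH_t\|_{p,q}/\KK_{p,q}(t)\to\AVR(X)^{-\delta}\in(0,\infty]$ as $t\to\infty$. For $1<p<q<\infty$, they also showed that the bound is attained by some function only if $X$ is an $N$-Euclidean cone.

These results do not say how far \eqref{HKP} is from equality at a given time, nor what equality means when no extremizer is assumed to exist. The present paper answers both questions. Define the \textit{effective volume ratio} $\Theta_{p,q}(t)\in[0,\infty)$ by
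$$\|\HH_t\|_{p,q}=\KK_{p,q}(t)\,\Theta_{p,q}(t)^{-\delta},$$
so that \eqref{HKP} reads $\Theta_{p,q}(t)\ge\AVR(X)$. Our main result is the following.

\begin{theorem}[Optimal remainder and monotonicity]\label{main}
Given $N>1$, there is $c_N>0$ such that the following statements hold on every $\RCD(0,N)$ space $(X,\sd,\sm)$, for all $1\le p<q\le\infty$.
\begin{itemize}
\item[(i)] If $\AVR(X)>0$, then for every $t>0$,
\begin{equation}\label{remainder}
\|\HH_t\|_{p,q}\le\KK_{p,q}(t)\,\AVR(X)^{-\delta}\exp\left(-c_N\,\delta\,\Big(1-\frac{\AVR(X)}{\sv(\sqrt{t/\delta})}\Big)^{N}\right).
\end{equation}
If $1<p<q<\infty$, the power $N$ cannot be replaced by a smaller one, even if $c_N$ is allowed to depend on $p$ and $q$.
\item[(ii)] The function $t\mapsto\Theta_{p,q}(t)$ is non-increasing on $(0,\infty)$, and
$$\lim_{t\to0^+}\Theta_{p,q}(t)=\sv(0^+)\in[0,\infty],\qquad\lim_{t\to\infty}\Theta_{p,q}(t)=\AVR(X).$$
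\end{itemize}
\end{theorem}

In (ii), the limit at infinity is the result of \cite{HKP} just quoted, and the monotonicity for the pair $(p,q)=(1,\infty)$ is \cite[Theorem 3.1]{HKP}. The closest analogue of (i) that we know belongs to the compact setting: on ${\sf CD}(N-1,N)$ spaces, Nobili and Violo \cite{NV} bound $\pi-{\rm diam}(X)$ by the $N$-th root of a Sobolev deficit, using symmetrization. See also Fathi and Violo \cite{FV}.

The proof of (i) has two parts. First, we show that $\log\Theta_{p,q}(t)$ lies between two values of Perelman's entropy $\mu$, with no loss in the constants (Proposition \ref{two-sided}). One of these bounds is the Gross--Bakry argument, and the other is a converse to it. Second, we prove that the decay rate of $\mu$ controls the $N$-th power of a volume excess (Proposition \ref{key}).

For (ii), we run Boyd's power iteration \cite{Boyd}. It does not decrease the quotient $\|\HH_tf\|_{L^q}/\|f\|_{L^p}$, while it drives a lower bound for $\Delta\log f$ to the value it has for the optimal Gaussian. Related propagation arguments on $\mathbb R^n$ appear in Bennett and Bez \cite{BB}, Bez, Nakamura, and Tsuji \cite{BNT}, and Conforti \cite{Conforti}.

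Theorem \ref{main} characterizes equality in \eqref{HKP} without reference to extremizers.

\begin{theorem}[Equality for the operator norm]\label{equality}
Let $(X,\sd,\sm)$ be an $\RCD(0,N)$ space with $N>1$ and $\AVR(X)>0$. The following statements are equivalent$:$
\begin{itemize}
\item[(i)] equality holds in \eqref{HKP} for some $1\le p<q\le\infty$ and some $t>0;$
\item[(ii)] equality holds in \eqref{HKP} for all $1\le p<q\le\infty$ and all $t>0;$
\item[(iii)] $\sv(r)=\AVR(X)$ for some $r>0;$
\item[(iv)] for some sequence $x_i\in X$, the spaces $(X,\sd,\sm,x_i)$ converge in the pointed measured Gromov--Hausdorff $($pmGH$)$ sense to an $N$-Euclidean cone $Y$, pointed at a tip, with $\AVR(Y)=\AVR(X)$.
\end{itemize}
\end{theorem}

It is natural to expect these conditions to force $X$ itself to be a cone, hence a Euclidean space if $X$ is a smooth manifold. This is true for surfaces (Remark \ref{surfaces}) and false in every higher dimension.

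\begin{theorem}[Non-rigidity]\label{example}
For every $n\ge3$ there is a smooth complete metric on $\mathbb R^n$ with ${\rm Ric}\ge0$ and $0<\AVR<1$ for which \eqref{HKP}, with $N=n$, is an equality for all $1\le p<q\le\infty$ and all $t>0$. For $n=3$, the metric has ${\rm Ric}>0$.
\end{theorem}

\begin{corollary}\label{isop}
For every $n\ge3$ there is a complete Riemannian $n$-manifold with ${\rm Ric}\ge0$ and $\AVR>0$ that has no isoperimetric set of any positive volume.
\end{corollary}

The asymptotic cone of the three-dimensional example splits off a line, although the manifold does not. This phenomenon goes back to Kasue and Washio \cite{KW} and Colding and Naber \cite{CN}, whose examples guided ours. The additional feature needed here is that the cone also appears at infinity \textit{without rescaling}. Antonelli, Bru\`e, Fogagnolo, and Pozzetta \cite{ABFP} proved that isoperimetric sets of large volume exist under a non-splitting assumption on the asymptotic cones. Corollary \ref{isop} shows that this assumption cannot be dropped; compare also \cite[Question 4.6]{Pozzetta}. Non-existence for small volumes is due to Antonelli and Glaudo \cite{AG}.

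The paper is organized as follows. Section \ref{sec2} lists the known results that we use. Theorem \ref{main} is proved in Section \ref{sec3}. Section \ref{sec4} contains the proofs of Theorems \ref{equality} and \ref{example} and of Corollary \ref{isop}. In Section \ref{sec5} we solve the two problems stated at the end of \cite{HKP}, namely rigidity for $q=\infty$ and almost rigidity for the operator norm.

\section{Preliminaries}\label{sec2}

From now on, $(X,\sd,\sm)$ is an $\RCD(0,N)$ space with $N>1$ and full support, not reduced to a point; see \cite{AGS,EKS,Gigli} for the definition and the calculus. We fix $o\in X$ and write $\theta=\AVR(X)$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $N$. A \textit{cut-off} is a function $\chi=\min\{1,(2-\sd(o,\cdot)/R)_+\}$, and \textit{removing} it means letting $R\to\infty$.

\subsection{Volume ratios}
By the Bishop--Gromov inequality for spheres \cite{Sturm}, $\sm(B_r(x))=\int_0^rS(s)\,\dd s$, where $S(s)/s^{N-1}$ is non-increasing with limit $N\omega_N\theta$. Hence $r^N(\sv_x(r)-\theta)$ is non-decreasing. As $\sv_x$ is non-increasing, we get
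\begin{equation}\label{scales}
0\le\sv_x(R)-\theta\le\max\{1,(r/R)^N\}\,(\sv_x(r)-\theta),\qquad\forall r,R>0.
\end{equation}
If $\sv_x$ is constant, then $X$ is an $N$-Euclidean cone with tip $x$, by De Philippis and Gigli \cite{DG}. Here a half-line with measure proportional to $s^{N-1}\dd s$ counts as a cone.

We also use the Gaussian volume ratio
\begin{equation}\label{G}
\GG_x(\tau)=\frac1{(4\pi\tau)^{N/2}}\int_Xe^{-\frac{\sd^2(x,\cdot)}{4\tau}}\dm=\int_0^\infty\sv_x(2\sqrt{\tau s})\,\frac{s^{N/2}e^{-s}}{\Gamma(N/2+1)}\,\dd s
\end{equation}
and $\GG(\tau)=\inf_x\GG_x(\tau)$. Both are non-increasing in $\tau$. Moreover,
\begin{equation}\label{Gv}
\GG_x(1)\le C\sv_x(1),\qquad\GG(0^+)=\sv(0^+),\qquad\GG(\tau)-\theta\ge c\,\big(\sv(\sqrt{2\tau})-\theta\big).
\end{equation}
Indeed, insert $\sv_x(R)\le\max\{1,(r/R)^N\}\sv_x(r)$ in \eqref{G}. The choice $r=1$ gives the first claim. Taking the infimum over $x$ and letting $r\to0$ gives $\GG(\tau)\le\sv(0^+)$, while $\sv_x\ge\sv$ gives $\GG(0^+)\ge\sv(0^+)$. For the last claim, subtract $\theta$ in \eqref{G} and restrict the integral to $s\le1/2$.

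\subsection{Elliptic estimates}
Equations and inequalities involving $\Delta$ are meant weakly, with compactly supported test functions in $W^{1,2}\cap L^\infty$. We use the following facts.
\begin{itemize}
\item[(E1)] One has $\Delta\sd^2(o,\cdot)\le2N$, see \cite{Gigli}. If $u$ is locally Lipschitz and $|\nabla u|\le h$ a.e.\ with $h$ continuous, then $h$ bounds the local Lipschitz constant of $u$ everywhere (the Sobolev-to-Lipschitz property, see \cite{AGS}).
\item[(E2)] The space is doubling and has a scale-invariant $L^2$-Poincar\'e inequality on balls. Hence the Rellich theorem, Moser's local maximum principle and the Harnack inequality hold, see \cite{BM}. They persist if $\sm$ is multiplied by a weight comparable to a constant. Functions with locally bounded Laplacian are locally Lipschitz, and by \cite[Section 3]{ZZ},
$$\||\nabla u|\|_{L^\infty(B_r)}\le C\big(r^{-1}\|u\|_{L^\infty(B_{2r})}+r\|\Delta u\|_{L^\infty(B_{2r})}\big).$$
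\item[(E3)] If $u\in W^{1,2}_{\rm loc}$ and $\Delta u\in W^{1,2}_{\rm loc}\cap L^\infty_{\rm loc}$, then $|\nabla u|^2\in W^{1,2}_{\rm loc}\cap L^\infty_{\rm loc}$ and
\begin{equation}\label{Bochner}
\Delta|\nabla u|^2\ge\tfrac2N(\Delta u)^2+2\langle\nabla u,\nabla\Delta u\rangle,
\end{equation}
see \cite[Theorem 1.2]{ZZ}. Let ${\rm Test}$ be the class of bounded Lipschitz $u\in D(\Delta)$ with $\Delta u\in W^{1,2}$. For $u\in{\rm Test}$, one has $|\nabla u|^2\in W^{1,2}$, and \eqref{Bochner} can be tested with any non-negative function in $W^{1,2}\cap L^\infty$. The class ${\rm Test}$ contains $\HH_t(L^2\cap L^\infty)$ for $t>0$ and is stable under composition with smooth functions vanishing at $0$, see \cite{EKS,Savare}.
\end{itemize}

\subsection{Heat flows}\label{sec-heat}
By Jiang, Li, and Zhang \cite{JLZ}, the heat kernel satisfies
\begin{equation}\label{Gauss}
c\,e^{-\frac{\sd^2(x,y)}{3t}}\le\sm(B_{\sqrt t}(x))\,{\sf h}(x,y,t)\le Ce^{-\frac{\sd^2(x,y)}{5t}}.
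\end{equation}
For non-zero $0\le f\in L^1\cap L^\infty$, the Li--Yau inequality of Jiang \cite{Jiang} states that
\begin{equation}\label{LY}
\Delta\log\HH_tf\ge-\frac N{2t}.
\end{equation}

Applying $\HH_t$ to the indicator of $B_{\sqrt t}(x)$ gives $\|\HH_t\|_{p,q}\ge c\,\sm(B_{\sqrt t}(x))^{-\delta}$. If $\sv(1)=0$, then $\sv$ and $\Theta_{p,q}$ vanish identically, and Theorem \ref{main} is trivial. \textit{We therefore assume $\sv(1)>0$.}

Then \eqref{Gauss} gives $\|\HH_t\|_{1,\infty}\le Ct^{-N/2}/\sv(1)$ for $t\le1$. Consequently, $W^{1,2}$ embeds continuously in $L^s$ for some $s>2$, see \cite[Chapter 6]{BGL}. Furthermore, $\log\|\HH_t\|_{p,q}$ is a finite function of $(\frac1p,\frac1q)$ on the triangle $0\le\frac1q\le\frac1p\le1$. It is convex by the Riesz--Thorin theorem. It is also lower semicontinuous, as one sees by testing on pairs of simple functions. Hence it is continuous along segments. Thus non-strict inequalities for $\Theta_{p,q}$ pass from $1<p<q<\infty$ to the endpoints $p=1$ and $q=\infty$.

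\subsection{Perelman's entropy}
For a probability density $\rho$ with $\sqrt\rho\in W^{1,2}$, put
$$\cE(\rho)=\int_X\rho\log\rho\dm,\qquad\cI(\rho)=4\int_X|\nabla\sqrt\rho|^2\dm.$$
For $\tau>0$, let $k(\tau)=\frac N2\log(4\pi\tau)+N$ and
$$\cW(\rho,\tau)=\tau\cI(\rho)-\cE(\rho)-k(\tau),\qquad\mu(\tau)=\inf_\rho\cW(\rho,\tau).$$
By the Sobolev embedding and Jensen's inequality, $\mu$ is finite. By approximation, the infimum may be restricted to \textit{regular} densities, meaning that $\sqrt\rho$ is Lipschitz with compact support. The function $\mu+k$ is an infimum of affine functions, so it is concave and $\mu$ is locally Lipschitz.

Along the heat flow $\HH_\sigma\rho$ of a regular density one has $\cE'=-\cI$ and $\cI'\le-\frac2N\cI^2$. This gives the monotonicity of Ni \cite{Ni}, proved on $\RCD(0,N)$ spaces by Kuwada and Li \cite{KL}:
\begin{equation}\label{Wmon}
\cW(\HH_\sigma\rho,\tau+\sigma)\le\cW(\rho,\tau),\qquad\forall\sigma,\tau>0.
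\end{equation}
In particular, $\mu$ is non-increasing. Finally,
\begin{equation}\label{muG}
\theta\le e^{\mu(\tau)}\le\GG(\tau).
\end{equation}
The first inequality is the logarithmic Sobolev inequality of \cite{BKT}. For the second, take $\rho$ proportional to $e^{-\sd^2(x,\cdot)/4\tau}$. Then $\cW(\rho,\tau)\le\log\GG_x(\tau)+2\tau(\log\GG_x)'(\tau)\le\log\GG_x(\tau)$.

\section{Proof of Theorem \ref{main}}\label{sec3}

Given $p<q$ and $t>0$, we write
$$\alpha=\frac1p,\qquad\beta=\frac1q,\qquad\kappa=\frac t\delta,\qquad\tau(a)=\kappa\,a(1-a).$$
A direct integration shows that
\begin{equation}\label{K}
\log\KK_{p,q}(t)=-\int_\beta^\alpha k(\tau(a))\,\dd a.
\end{equation}

\subsection{Two-sided entropy bounds for the operator norm}

\begin{proposition}[Operator norm and entropy]\label{two-sided}
Let $1<p<q<\infty$, and let $\tau_-$ and $\tau_+$ be the minimum and the maximum of $\tau(a)$ on $[\beta,\alpha]$. Then
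$$\mu(\tau_+)\le\log\Theta_{p,q}(t)\le\mu(\tau_-).$$
\end{proposition}

\begin{proof}
Let $a=a(s)=\alpha-s/\kappa$ for $s\in[0,t]$, so that $a(t)=\beta$.

The left inequality is the Gross--Bakry argument, cf.\ \cite[\S3.2]{HKP}. Let $p\ge2$, let $0\le f\in L^1\cap L^\infty$ be non-zero, and let $\rho_s$ be the probability density proportional to $(\HH_sf)^{1/a}$. Then
$$\kappa\frac{\dd}{\dd s}\log\|\HH_sf\|_{L^{1/a}}=\cE(\rho_s)-\tau(a)\cI(\rho_s)\le-\mu(\tau_+)-k(\tau(a)).$$
Integrating and using \eqref{K} gives the claim. The case $q\le2$ follows by duality, since $\tau(1-a)=\tau(a)$. If $p<2<q$, we factor through $L^2$, with the times $\kappa(\alpha-\frac12)$ and $\kappa(\frac12-\beta)$.

For the right inequality, fix a regular density $\rho$ and $0<\tau_0<\tau_-$. This time we put
$$\sigma(s)=\tau(a(s))-\tau_0>0,\qquad\rho_s=\HH_{\sigma(s)}\rho,\qquad f=\rho_0^{\,\alpha}.$$
Then $\sigma'=2a-1$ and $\|f\|_{L^p}=1$. Also, $f\in L^1\cap L^\infty$ by \eqref{Gauss}. For $\eps>0$, let $w_s=\log(\HH_sf+\eps)$. Since $w_s-\log\eps\in W^{1,2}$, we may integrate by parts:
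$$\frac{\dd}{\dd s}\int_X\rho_sw_s\dm=\int_X\big(\rho_s|\nabla w_s|^2-(1+\sigma')\langle\nabla\rho_s,\nabla w_s\rangle\big)\dm\ge-a^2\cI(\rho_s).$$
We integrate over $[0,t]$ and let $\eps\to0$. Jensen's inequality gives $\int_X\rho_t\log\HH_tf\dm\le\log\|\HH_tf\|_{L^q}+\beta\cE(\rho_t)$, and therefore
$$\log\|\HH_tf\|_{L^q}\ge\alpha\cE(\rho_0)-\beta\cE(\rho_t)-\int_0^ta^2\cI(\rho_s)\,\dd s.$$
Since $\frac{\dd}{\dd s}\big(a\cE(\rho_s)\big)=-\cE(\rho_s)/\kappa-a(2a-1)\cI(\rho_s)$, the right-hand side equals
$$\frac1\kappa\int_0^t\big(\cE(\rho_s)-\tau(a)\cI(\rho_s)\big)\dd s=\log\KK_{p,q}(t)-\frac1\kappa\int_0^t\cW\big(\HH_{\sigma(s)}\rho,\tau_0+\sigma(s)\big)\dd s.$$
By \eqref{Wmon}, we obtain $\log\Theta_{p,q}(t)\le\cW(\rho,\tau_0)$. It remains to take the infimum over $\rho$ and let $\tau_0\to\tau_-$.
\end{proof}

By \eqref{muG}, \eqref{Gv} and \S\ref{sec-heat}, it follows that
\begin{equation}\label{allpq}
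e^{\mu(\kappa/4)}\le\Theta_{p,q}(t)\le\sv(0^+),\qquad\forall\,1\le p<q\le\infty.
\end{equation}

\subsection{From entropy to volume}
The next estimate is the main step of the paper.

\begin{proposition}[Decay rate of the entropy]\label{key}
At every point $\tau$ where $\mu$ is differentiable,
$$-\tau\mu'(\tau)\ge c\,\Big(1-\frac{e^{\mu(\tau)}}{\GG(\tau)}\Big)^N.$$
\end{proposition}

We will bound an approximate minimizer of $\cW$ from below by a Gaussian. The function $Q$ below plays the role of $b^2(1-|\nabla b|^2)$ in Colding's work on the Green function \cite{Colding}. For other gradient estimates for log-Sobolev extremals, see Drapeau and Yin \cite{DY}.

\begin{proof}
Passing to $(X,\tau^{-1/2}\sd,\tau^{-N/2}\sm)$, we may assume $\tau=1$.

\textbf{Step 1:} \textit{a penalized minimizer.}
For $0<\eps<1$, let $V=\eps(1+\sd^2(o,\cdot))^{1/2}$. This function is $\eps$-Lipschitz, and $\Delta V\le N\eps$ by (E1). Put
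$$\mu_\eps=\inf_\rho\Big(\cW(\rho,1)+\int_XV\rho\dm\Big).$$
Testing on regular densities shows that $\mu_\eps\to\mu(1)$ as $\eps\to0$. We take $\eps$ so small that $\mu_\eps\le\mu(1)+1$.

Since $\mu(1/2)$ is finite, $\cI(\rho_j)$ and $\int_XV\rho_j\dm$ are bounded along a minimizing sequence. So a subsequence of $\sqrt{\rho_j}$ converges weakly in $W^{1,2}$, and strongly in $L^2$ and in some $L^s$ with $s>2$. The positive part of $\rho_j\log\rho_j$ then converges in $L^1$, and Fatou's lemma applies to the negative part. Hence there is a minimizer $f=u^2$ with $u\ge0$. It solves
\begin{equation}\label{EL}
4\Delta u=u\,(V-\lambda-\log u^2),\qquad\lambda=\mu_\eps+k(1).
\end{equation}
As $(\log u)_+\in L^s$ for all $1\le s<\infty$, Moser's iteration with the Sobolev embedding gives $u\in L^\infty$. By (E2), $u$ is locally Lipschitz.

Next we show that $u>0$. Fix $x\in X$ and let $y(s)=\HH_su(x)$, which is positive for $s>0$. By \eqref{EL}, Jensen's inequality and \eqref{Gauss}, for $0<s\le1$,
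\begin{align*}
4y'&=-\lambda y+2\HH_s\Big(u\log\frac{e^{V/2}}u\Big)(x)\\
&\le-\lambda y+2y\log\frac{\HH_s(e^{V/2})(x)}y\le y\,(\Lambda-2\log y),
\end{align*}
where $\Lambda$ does not depend on $s$. Thus $(e^{s/2}\log y)'$ is bounded above, and $u(x)=y(0^+)>0$.

Write $f=(4\pi)^{-N/2}e^{-\phi}$. By \eqref{EL}, (E3) applies to $u$, and then also to $\phi$. Define
$$w=\phi+V-\mu_\eps+2N\eps,\qquad Q=N+2N\eps-2\Delta\phi.$$
Then \eqref{EL} becomes
\begin{equation}\label{Q}
Q=w-|\nabla\phi|^2.
\end{equation}
Since $\phi\le w+\mu_\eps$, we also have
\begin{equation}\label{fw}
f\ge(4\pi)^{-N/2}e^{-\mu_\eps}e^{-w}.
\end{equation}

\textbf{Step 2:} \textit{the sign and the mass of $Q$.}
Let $\Delta_\phi=\Delta-\langle\nabla\phi,\nabla\cdot\rangle$ be the Laplacian of the measure $f\sm$. We apply \eqref{Bochner} to \eqref{Q} and use $2\nabla\Delta\phi=-\nabla Q$. This gives
\begin{equation}\label{super}
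\Delta_\phi Q\le\Delta\phi+N\eps-\frac2N(\Delta\phi)^2=\frac Q2-\frac{(Q-2N\eps)^2}{2N}.
\end{equation}
Let $S=(-Q)_+$, and test \eqref{super} with $\chi^6S$, where $\chi$ is a cut-off. As $f\sm$ is a probability measure, the inequalities of Young and H\"older yield
$$\frac1{2N}\int_X\chi^6S^3f\dm\le9\int_X\chi^4S^2|\nabla\chi|^2f\dm\le\frac9{R^2}\Big(\int_X\chi^6S^3f\dm\Big)^{2/3}.$$
Letting $R\to\infty$, we get $S=0$. Therefore $0\le Q\le w$. Integrating by parts against $\chi f$ and removing the cut-off, we find
$$\eta:=\int_XQf\dm=N+2N\eps-2\cI(f).$$
For every $s>0$, one has $(\mu+k)(s)\le\mu_\eps+k(1)+(s-1)\cI(f)$. Since $\mu$ is differentiable at $1$, it follows that $\cI(f)\to\mu'(1)+N/2$ as $\eps\to0$. Hence
$$\ell:=\eta^{1/N}+\sqrt\eps\longrightarrow(-2\mu'(1))^{1/N}.$$
It is thus enough to prove
\begin{equation}\label{goal}
e^{\mu_\eps}\ge(1-C\ell)\,\GG(1),
\end{equation}
and for this we may assume $\ell\le1/4$.

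\textbf{Step 3:} \textit{the minimum point of $w$.}
Since $\phi$ is bounded below and $V$ is proper, $w$ attains its minimum $w_0\ge0$ at some point $x_0$. Write $B_r=B_r(x_0)$ and $d=\sd(x_0,\cdot)$. By \eqref{Q},
$$w_0\le\int_Xwf\dm=\eta+\cI(f)\le3N,\qquad|\nabla w|\le\sqrt w+\eps.$$
So $w$, $|\nabla\phi|$ and $|\Delta\phi|$ are at most $C$ on $B_1$. In particular, $f$ is comparable to a constant there. By \eqref{muG} and \eqref{Gv}, $e^{\mu_\eps}\le C\sm(B_1)$. Thus \eqref{fw} and the Bishop--Gromov inequality give
\begin{equation}\label{avg}
\fint_{B_s}h\dm\le Cs^{-N}\int_{B_s}hf\dm\qquad\text{for all }h\ge0,\ 0<s\le1.
\end{equation}

The function $\phi-\phi(x_0)+4\eps\ell$ is non-negative on $B_{4\ell}$, and its value at $x_0$ is at most $\ell^2$. By the Harnack inequality, it is at most $C\ell^2$ on $B_{2\ell}$. The gradient estimate in (E2) then gives $|\nabla\phi|^2\le C_1\ell^2$ on $B_\ell$, with $C_1=C_1(N)$. By \eqref{Q}, the function
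$$g=(w_0-C_1\ell^2-Q)_+$$
vanishes on $B_\ell$. Moreover, $0\le g\le w_0$, and $\Delta_\phi g\ge-w_0/2$ by \eqref{super}.

\textbf{Step 4:} \textit{the growth of $g$.}
Let $\gamma=\max\{2-N,\frac12\}$. Since $N>1$, we have $\gamma<1$. We claim that
\begin{equation}\label{growth}
w_0\le C\ell^{2-\gamma},\qquad M(r):=\|g\|_{L^\infty(B_r)}\le C\ell^{2-\gamma}r^\gamma,\quad\forall r>0.
\end{equation}
Testing $\Delta_\phi Q\le Q/2$ with $\chi^2g$ shows that $\int_X|\nabla g|^2f\dm<\infty$. We can therefore test with $\chi^2\min\{g,M\}$ and remove the cut-off, obtaining
$$\int_{\{g\le M\}}|\nabla g|^2f\dm\le\frac{M\eta}2\le M\ell^N,\qquad\forall M\ge0.$$
Let $r\le1$. Apply the Poincar\'e inequality and \eqref{avg} on the balls $B_s$ with $s=2^{-j}r>\ell$, and recall that $g=0$ on $B_\ell$. Summing over $j\ge0$ and using $2-N\le\gamma$, we get
\begin{equation}\label{chain}
\Big(\fint_{B_r}g^2\dm\Big)^{1/2}\le CM(r)^{1/2}\,\ell\sum_{s=2^{-j}r>\ell}\Big(\frac s\ell\Big)^{1-\frac N2}\le C\big(M(r)\,\ell^{2-\gamma}r^\gamma\big)^{1/2}.
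\end{equation}
Now average the inequality $w_0-C_1\ell^2\le g+Q$ over $B_1$. By \eqref{chain} and \eqref{avg},
$$w_0\le C_1\ell^2+C(w_0\ell^{2-\gamma})^{1/2}+C\ell^N.$$
This proves the first bound in \eqref{growth}, and hence the second one for $r\ge1$. For $r\le1$, the local maximum principle for $\Delta_\phi$ and \eqref{chain} give
$$M(r/2)\le C\big(M(r)\,\ell^{2-\gamma}r^\gamma\big)^{1/2}+Cw_0r^2.$$
The numbers $m_j=2^{j\gamma}\ell^{\gamma-2}M(2^{-j})$ thus satisfy $m_0\le C$ and $m_{j+1}\le C\sqrt{m_j}+C$. So they are bounded in terms of $N$, and \eqref{growth} follows.

\textbf{Step 5:} \textit{comparison with a Gaussian.}
Let $b=2(w-w_0+\ell^2)^{1/2}$. By \eqref{Q} and \eqref{growth},
$$|\nabla\phi|^2\le w-w_0+C_1\ell^2+g\le\frac{b^2}4+C\ell^{2-\gamma}(\ell+d)^\gamma.$$
We have $|\nabla b|\le2(|\nabla\phi|+\eps)/b$ and $2\eps/b\le\ell$. Hence the function $\tilde b=\max\{b,\ell+d\}$ satisfies
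$$|\nabla\tilde b|\le1+\ell+C\Big(\frac\ell{\ell+d}\Big)^{2-\gamma},\qquad\tilde b(x_0)=2\ell.$$
We integrate along geodesics from $x_0$, using (E1) and $2-\gamma>1$. This gives $b\le(1+\ell)d+C\ell$. Since $w_0\le C\ell$, we conclude that $w\le\frac14(1+C\ell)d^2+C\ell$ on $X$. Integrating \eqref{fw} now yields
$$e^{\mu_\eps}\ge(4\pi)^{-N/2}\int_Xe^{-w}\dm\ge e^{-C\ell}(1+C\ell)^{-N/2}\,\GG_{x_0}\Big(\frac1{1+C\ell}\Big).$$
As $\GG_{x_0}$ is non-increasing, this implies \eqref{goal}.
\end{proof}

Since $\mu$ and $\GG$ are non-increasing, integration over $[\tau,2\tau]$ gives
\begin{equation}\label{integrated}
\mu(\tau)-\mu(2\tau)\ge c\,\Big(1-\frac{e^{\mu(\tau)}}{\GG(2\tau)}\Big)_+^N,\qquad\forall\tau>0.
\end{equation}

\subsection{Part (i) of Theorem \ref{main}: proof of \eqref{remainder}}
Let $\theta>0$ and $D=\mu(\kappa/4)-\log\theta$. By \eqref{muG}, $D\ge\mu(\kappa/4)-\mu(\kappa/2)\ge0$. Hence \eqref{integrated} gives
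$$1-\frac\theta{\GG(\kappa/2)}\le1-e^{-D}+\Big(1-\frac{e^{\mu(\kappa/4)}}{\GG(\kappa/2)}\Big)_+\le CD^{1/N}.$$
By the last inequality in \eqref{Gv}, the left-hand side is at least $c\,(1-\theta/\sv(\sqrt\kappa))$. Together with \eqref{allpq}, we obtain
$$\log\frac{\Theta_{p,q}(t)}\theta\ge D\ge c_N\Big(1-\frac\theta{\sv(\sqrt\kappa)}\Big)^N,$$
which is \eqref{remainder}.

\subsection{Optimality of the power $N$}
Fix $1<p<q<\infty$ and $t>0$. For $\ell>0$, consider the half-line $[\ell,\infty)$ with the measure $N\omega_Ns^{N-1}\dd s$. It is an $\RCD(0,N)$ space with $\theta=1$. Since $B_r(x)\supset[x,x+r)$,
$$\sv(r)\ge\frac{(\ell+r)^N-\ell^N}{r^N}=1+\frac{N\ell}r+o(\ell)\qquad\text{as }\ell\to0.$$
Consider the probability density $\rho=Z^{-1}(4\pi\tau_-)^{-N/2}e^{-s^2/4\tau_-}$, where $1\ge Z=1-O(\ell^N)$. By Proposition \ref{two-sided},
$$\log\Theta_{p,q}(t)\le\cW(\rho,\tau_-)=\log Z+\int\frac{s^2}{2\tau_-}\rho\dm-N\le\frac NZ-N=O(\ell^N).$$
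If \eqref{remainder} held with a power $N'<N$, we would get $\ell^{N'}=O(\ell^N)$ as $\ell\to0$, which is false.

\subsection{Part (ii) of Theorem \ref{main}: monotonicity and limits}
For $s>0$, let $\cL_s$ be the class of positive locally Lipschitz functions $f$ such that
$$\Delta\log f\ge-\frac N{2s}$$
and $f\le Ae^{-\sd(o,\cdot)/A}$ for some $A>0$. Clearly,
\begin{equation}\label{power}
f\in\cL_s,\ \lambda>0\quad\Longrightarrow\quad f^\lambda\in\cL_{s/\lambda}.
\end{equation}
Testing with $\chi^2f$ and removing the cut-off gives
\begin{equation}\label{Fisher}
\int_Xf|\nabla\log f|^2\dm\le\frac N{2s}\int_Xf\dm,\qquad\forall f\in\cL_s.
\end{equation}
In particular, $\cL_s\subset W^{1,2}$. The next statement is the Li--Yau inequality with an initial condition. Its proof is the semigroup computation of Bakry and Ledoux \cite{BL}.

\begin{proposition}[Propagation]\label{propagation}
If $f\in\cL_s$ and $t>0$, then $\HH_tf\in\cL_{s+t}$.
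\end{proposition}

\begin{proof}
The function $\HH_tf$ is positive and Lipschitz, and it decays exponentially by \eqref{Gauss}. Fix $\eps>0$ and a non-zero Lipschitz function $\psi\ge0$ with compact support. For $r\in[0,t]$, let
$$u=\HH_rf+\eps,\qquad w=\log(u/\eps),\qquad\psi_r=\HH_{t-r}\psi.$$
The quantities $m=\int_X\psi_ru\dm$ and $\int_X\langle\nabla\psi_r,\nabla u\rangle\dm$ do not depend on $r$. The function
$$\Psi(r)=\int_X\big(\psi_ru|\nabla w|^2+\langle\nabla\psi_r,\nabla u\rangle\big)\dm$$
is continuous on $[0,t]$ and locally absolutely continuous on $(0,t)$. For $r>0$ we have $w\in{\rm Test}$, $\partial_rw=\Delta w+|\nabla w|^2$, and $\Psi=-\int_X\psi_ru\,\Delta w\dm$. By (E3) and the Cauchy--Schwarz inequality,
\begin{align*}
\Psi'&=\int_X\big(\langle\nabla(\psi_ru),\nabla|\nabla w|^2\rangle+2\psi_ru\langle\nabla w,\nabla\Delta w\rangle\big)\dm\\
&\le-\frac2N\int_X\psi_ru\,(\Delta w)^2\dm\le-\frac{2\Psi^2}{Nm}.
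\end{align*}
By \eqref{Fisher}, the hypothesis on $f$ may be tested with $\psi_0f$. This gives $\Psi(0)\le\frac{Nm}{2s}$. By ODE comparison, $\Psi(t)\le\frac{Nm}{2(s+t)}$. As $\eps\to0$, this becomes the inequality $\Delta\log\HH_tf\ge-\frac N{2(s+t)}$ tested with $\psi\HH_tf$. Since $\psi$ is arbitrary, the proof is complete.
\end{proof}

We now prove the monotonicity. By \S\ref{sec-heat}, we may assume $1<p<q<\infty$. Denote the conjugate exponents by $p'$ and $q'$. Fix $t>0$ and put
$$\mathcal R(f)=\frac{\|\HH_tf\|_{L^q}}{\|f\|_{L^p}},\qquad Tf=\Big(\HH_t\big((\HH_tf)^{q-1}\big)\Big)^{\frac1{p-1}}.$$
With $g=(\HH_tf)^{q-1}$, the symmetry of $\HH_t$ and H\"older's inequality give
$$\mathcal R(f)=\frac{\int_Xf\,\HH_tg\dm}{\|f\|_{L^p}\|g\|_{L^{q'}}}\le\frac{\|\HH_tg\|_{L^{p'}}}{\|g\|_{L^{q'}}}=\frac{\int_Xg\,\HH_t(Tf)\dm}{\|Tf\|_{L^p}\|g\|_{L^{q'}}}\le\mathcal R(Tf).$$
By \eqref{power} and Proposition \ref{propagation}, $T$ maps $\cL_s$ into $\cL_{F(s)}$, where
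$$F(s)=(p-1)\Big(t+\frac{s+t}{q-1}\Big).$$
The map $F$ is affine with slope $\frac{p-1}{q-1}<1$. Its fixed point is $s_*=\kappa(1-\alpha)$, and $s_*+t=\kappa(1-\beta)$.

The norm $\|\HH_t\|_{p,q}$ is the supremum of $\mathcal R(\HH_\eps f)$ over $\eps>0$ and non-zero bounded $f\ge0$ with compact support. Each such $\HH_\eps f$ lies in $\cL_\eps$, by \eqref{LY} and \eqref{Gauss}. Iterating $T$, we obtain functions
$$f_j\in\cL_{s_j}\qquad\text{with}\qquad s_j\to s_*,\quad\mathcal R(f_j)\to\|\HH_t\|_{p,q}.$$
For $r\ge t$, the function $u=\HH_rf_j$ satisfies $u^q\in\cL_{(s_j+r)/q}$. By \eqref{Fisher},
$$\frac{\dd}{\dd r}\log\|u\|_{L^q}=-(q-1)\frac{\int_Xu^q|\nabla\log u|^2\dm}{\int_Xu^q\dm}\ge-\frac{N(1-\beta)}{2(s_j+t)}.$$
The right-hand side tends to $-\frac{N\delta}{2t}$ as $j\to\infty$. Hence
$$\log\|\HH_{t+h}\|_{p,q}\ge\log\|\HH_t\|_{p,q}-\frac{N\delta}2\,\frac ht,\qquad\forall t,h>0.$$
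Summing over finer and finer partitions of an interval shows that $t^{N\delta/2}\|\HH_t\|_{p,q}$ is non-decreasing. This is the claimed monotonicity.

The limit at infinity is \cite[Theorem 1.1]{HKP}. For the limit at zero, by \eqref{allpq} it suffices to show that $e^{\mu(0^+)}\ge\sv(0^+)$. We may assume $\mu(0^+)<\infty$. Then the left-hand side of \eqref{integrated} tends to $0$ as $\tau\to0$, so $e^{\mu(0^+)}\ge\GG(0^+)=\sv(0^+)$. Theorem \ref{main} is proved. \hfill$\square$

\section{Equality case: proofs of Theorems \ref{equality} and \ref{example}}\label{sec4}

\subsection{Proof of Theorem \ref{equality}}
The implication (ii)$\implies$(i) is trivial, and (i)$\implies$(iii) follows from \eqref{remainder}.

Assume (iii), and choose $x_i$ with $\sv_{x_i}(r)\to\theta$. By \eqref{scales}, $\sv_{x_i}(R)\to\theta$ for every $R>0$. A subsequence of $(X,\sd,\sm,x_i)$ converges in the pmGH sense to an $\RCD(0,N)$ space. Its volume ratio at the base point is identically $\theta$, so it is a cone by \cite{DG}. This gives (iv).

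If (iv) holds, the convergence of the volumes of balls gives $\sv\equiv\theta$. By \eqref{allpq} and \eqref{HKP}, $\Theta_{p,q}\equiv\theta$, which is (ii). \hfill$\square$

\subsection{Proof of Theorem \ref{example}}
We first treat $n=3$.

\textbf{Step 1:} \textit{the metric.}
In cylindrical coordinates $(r,z,\varphi)$ on $\mathbb R^3$, put
$$\rho=(1+r^2+z^2)^{1/2},\qquad y=(r^2+\rho^{-2})^{1/2},\qquad\sigma=\frac y\rho\in[\rho^{-2},1].$$
For parameters $K\ge1$ and $0<\gamma\le\frac1{8K}$, let
$$U=\rho^{-2\gamma}(K-\gamma\sigma)>0,\qquad\zeta=(1+r^2\rho^2)^{-\gamma/2}=(y\rho)^{-\gamma}=\rho^{-2\gamma}\sigma^{-\gamma}.$$
For $\eps>0$, define
\begin{equation}\label{metric}
g=e^{2\eps U}\big(\dd r^2+\dd z^2+e^{2\eps(\zeta-1)}r^2\dd\varphi^2\big).
\end{equation}
The functions $U$ and $(\zeta-1)/r^2$ and the form $r^2\dd\varphi$ are smooth on $\mathbb R^3$, so $g$ is smooth. It is bi-Lipschitz to the Euclidean metric, hence complete. We shall choose an auxiliary constant $\sigma_0$ and then $K$, $\gamma$, $\eps$, in this order.

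For a warped product $g_B+\psi^2\dd\varphi^2$, the Ricci tensor is ${\rm Ric}_B-\psi^{-1}\nabla_B^2\psi$ on the base and $-\psi^{-1}\Delta_B\psi$ on the unit vector along the fibre. There are no mixed terms. We apply this for $r>0$, in the $g$-orthonormal frame along $\partial_r,\partial_z,\partial_\varphi$. The result is
\begin{equation}\label{Ric}
e^{2\eps U}{\rm Ric}=\eps L+\eps^2E,\qquad L=\mathcal A(U)+\mathcal B(\zeta).
\end{equation}
Here and below, all derivatives are Euclidean and matrices refer to the Euclidean cylindrical frame. The linear terms are $\mathcal A(F)=-\nabla^2F-(\Delta F)\Id$ and
$$\mathcal B(F)=-\begin{pmatrix}F_{rr}+\frac2rF_r&F_{rz}+\frac1rF_z&0\\ F_{rz}+\frac1rF_z&F_{zz}&0\\0&0&F_{rr}+F_{zz}+\frac2rF_r\end{pmatrix}.$$
The matrix $E$ is block diagonal. Its $\varphi\varphi$-entry is $-|\nabla(U+\zeta)|^2$, and its $(r,z)$-block is
$$\dd U\otimes\dd U-\dd\zeta\otimes\dd\zeta-\langle\nabla U,\nabla(U+\zeta)\rangle\Id.$$
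Let $P={\rm diag}(1,0,1)$. Our aim is to bound $L$ from below by a positive multiple of
$$J=\rho^{-2-2\gamma}\sigma^{-1}\Id+\zeta y^{-2}P.$$
We shall use that, at a point $x$, the matrix $\rho^2\mathcal A(-\log\rho)$ has eigenvalues
\begin{equation}\label{logrho}
4\rho^{-2}\ \text{ along }x,\qquad2+2\rho^{-2}\ \text{ on }x^\perp.
\end{equation}

\textbf{Step 2:} \textit{near the axis.}
In this step, $C$ and the constants in $O(\cdot)$ are absolute. Put $\xi=r^2/y^2\in[0,1)$. We have
$$(\log y)_r=\frac{r(1-\rho^{-4})}{y^2},\qquad(\log y)_z=-\frac z{\rho^4y^2},\qquad\rho^{-4}\le\sigma^2.$$
For $F=y^a\rho^b$ with $m=|a|+|b|\le3$, it follows that
\begin{equation}\label{derivs}
\begin{aligned}
\frac{y^2F_r}{rF}&=a+O(m\sigma^2),&\qquad\frac{y^2F_{rr}}F&=a+a(a-2)\xi+O(m\sigma^2),\\
\frac{y^2F_{rz}}F&=O(m\sigma),&\frac{y^2F_{zz}}F&=O(m\sigma^2).
\end{aligned}
\end{equation}

First take $F=\zeta$, so that $a=b=-\gamma$. We also have $|\zeta_z|/r=\gamma\zeta r|z|/(y\rho)^2\le\gamma\zeta y^{-2}\sigma$. In units of $\gamma\zeta y^{-2}$, the $rr$- and $\varphi\varphi$-entries of $\mathcal B(\zeta)$ are $3-(2+\gamma)\xi+O(\sigma^2)\ge\frac34-C\sigma^2$. The $rz$-entry is $O(\sigma)$, and the $zz$-entry is $O(\sigma^2)$. Hence
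$$\mathcal B(\zeta)\ge\frac\gamma2\,\zeta y^{-2}P-C\gamma\rho^{-2-2\gamma}\sigma^{-\gamma}\Id.$$

Next take $F=\sigma\rho^{-2\gamma}$, so that $a=1$. Then $y^2\nabla^2F/F={\rm diag}(1-\xi,0,1)+O(\sigma)$, and therefore
$$\mathcal A(-\gamma\sigma\rho^{-2\gamma})\ge\gamma\rho^{-2-2\gamma}(\sigma^{-1}-C)\Id.$$

Finally, \eqref{logrho} and the chain rule give $\mathcal A(K\rho^{-2\gamma})\ge-8K\gamma^2\rho^{-2-2\gamma}\Id$. Adding the three bounds and using $8K\gamma\le1$, we get
$$L\ge\frac\gamma2\,\zeta y^{-2}P+\gamma\rho^{-2-2\gamma}\big(\sigma^{-1}-C\sigma^{-1/8}\big)\Id.$$
So there is an absolute constant $\sigma_0\in(0,1)$ such that $L\ge\frac\gamma2J$ on $\{\sigma\le\sigma_0\}$, for all admissible $K$ and $\gamma$.

\textbf{Step 3:} \textit{away from the axis.}
On $\Omega=\{\sigma\ge\sigma_0\}$, the functions $y$ and $\rho$ are comparable. Let $F$ be one of $\log\rho$, $\sigma$, $\log(y\rho)$. Then $\rho|\nabla F|$ and $\rho^2|\nabla^2F|$ are bounded on $\Omega$, and so is $\rho^2r^{-1}\partial_z\log(y\rho)=rz/y^2$. By the chain rule, for fixed $K$ and $\gamma\to0$,
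$$\gamma^{-1}\rho^{2+2\gamma}L\longrightarrow L_0:=2K\rho^2\mathcal A(-\log\rho)+S$$
uniformly on $\Omega$. Here $S=\rho^2\big(\mathcal A(-\sigma)+\mathcal B(-\log(y\rho))\big)$ is bounded and does not depend on $K$.

Let $R=|x|$ and $\vartheta=r/R$. As $R\to\infty$ in $\Omega$, replacing $\sigma$ by $\vartheta$ and $\log(y\rho)$ by $2\log R+\log\vartheta$ changes $S$ by $o(1)$. The radial entries are given by
$$\mathcal A(F)(\partial_R,\partial_R)=-F_{RR}-\Delta F,\qquad\mathcal B(F)(\partial_R,\partial_R)=-F_{RR}-\frac2RF_R.$$
Since $R^2\Delta\vartheta=\vartheta^{-1}-2\vartheta$, we find
$$S(\partial_R,\partial_R)=\vartheta^{-1}-2\vartheta+2+o(1)\ge1+o(1).$$
Thus there is $R_0$, independent of $K$, such that the radial entry of $L_0$ is at least $\frac12$ on $\Omega\cap\{R\ge R_0\}$. By \eqref{logrho}, the tangential block of $L_0$ is at least $(4K-\sup_\Omega|S|)\Id$, while the mixed entries are bounded by $\sup_\Omega|S|$. On $\{R\le R_0\}$, the matrix $\mathcal A(-\log\rho)$ is uniformly positive definite.

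We can therefore fix $K$ so large that $L_0\ge\frac14\Id$ on $\Omega$. We then fix $\gamma$ so small that $L\ge\frac\gamma8\rho^{-2-2\gamma}\Id$ on $\Omega$. Since $J\le C\rho^{-2-2\gamma}\Id$ on $\Omega$, Steps 2 and 3 together show that $L\ge cJ$ for all $r>0$.

\textbf{Step 4:} \textit{the quadratic terms.}
With $K$ and $\gamma$ fixed, we have $0<\zeta\le1$ and
$$|\nabla U|\le C\rho^{-1-2\gamma},\qquad|\zeta_r|\le C\zeta/y,\qquad|\zeta_z|\le C\zeta/\rho.$$
So $|\nabla U|^2$, $|\nabla U||\nabla\zeta|$ and $\zeta_z^2$ are at most $C\rho^{-2-2\gamma}\sigma^{-1}$, and $\zeta_r^2\le C\zeta y^{-2}$. As $\dd\zeta\otimes\dd\zeta\le2\zeta_r^2\dd r^2+2\zeta_z^2\dd z^2$, it follows that $E\ge-CJ$. By \eqref{Ric}, for small $\eps$,
$$e^{2\eps U}{\rm Ric}\ge\frac{c\eps}2J\ge\frac{c\eps}2\rho^{-2-2\gamma}\Id.$$
By continuity, ${\rm Ric}>0$ on the axis as well.

\textbf{Step 5:} \textit{volumes.}
The density of the Riemannian measure with respect to the Lebesgue measure is $e^{\eps(3U+\zeta-1)}$. It is bounded, and it is at least $e^{-\eps}$. Since $U\to0$ at infinity, the segment from $0$ to $x$ has $g$-length $|x|+o(|x|)$. Hence $\AVR\ge e^{-\eps}$.

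Let $x_j$ be the point of the axis with $z=j$. Since $g\ge\dd r^2+\dd z^2$, the $g$-ball $B_1(x_j)$ lies in the Euclidean unit ball around $x_j$. After translating $x_j$ to the origin, $U$ and $\zeta$ tend to $0$ pointwise off the axis. By dominated convergence, $\limsup_j\sv_{x_j}(1)\le e^{-\eps}$. Thus
$$\sv(1)=\AVR=e^{-\eps}\in(0,1),$$
and Theorem \ref{equality} gives the conclusion for $n=3$. For $n>3$, we take the product with $\mathbb R^{n-3}$. Step 5 applies unchanged, with the points $(x_j,0)$. \hfill$\square$

\subsection{Proof of Corollary \ref{isop}}
On the manifolds just constructed, Brendle's inequality \cite{Brendle} says that a set of volume $v>0$ has perimeter at least
$$n(\omega_ne^{-\eps})^{1/n}v^{(n-1)/n}.$$
Consider the Euclidean balls around $x_j$ whose $g$-volume is $v$. As in Step 5, their radii tend to the number $R$ with $e^{-\eps}\omega_nR^n=v$, and their $g$-perimeters tend to $e^{-\eps}n\omega_nR^{n-1}$. So the above bound is the infimum of the perimeter at volume $v$. By the rigidity theorem of Antonelli, Pasqualetto, Pozzetta, and Semola \cite{APPS}, a set of finite perimeter can attain this bound only if the space is a cone. A smooth manifold that is a cone is Euclidean, which is excluded by $\AVR<1$. \hfill$\square$

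\begin{remark}\label{surfaces}\rm
Theorem \ref{example} fails for $n=2$. Suppose that a complete surface of non-negative curvature satisfies (iv) of Theorem \ref{equality}. If $(x_i)$ has a bounded subsequence, then $Y$ is smooth. Otherwise $Y$ contains a line, by Toponogov's theorem; see \cite{ABFP}. Since $Y$ is a two-dimensional cone without boundary, $Y=\mathbb R^2$ in both cases. So $\AVR=1$, and the surface is the plane.
\end{remark}

\section{Rigidity and almost rigidity}\label{sec5}

We turn to the two problems at the end of \cite{HKP}. For $1<p<q<\infty$, the next statement is \cite[Theorem 1.2]{HKP}. The first problem asks whether it holds for $q=\infty$. Both endpoints reduce to the known case.

\begin{proposition}[Extremizers for all exponents]
Let $\AVR(X)>0$, $1\le p<q\le\infty$ and $t>0$. A non-zero function $0\le f\in L^1\cap L^\infty$ satisfies
$$\|\HH_tf\|_{L^q}=\KK_{p,q}(t)\,\AVR(X)^{-\delta}\|f\|_{L^p}$$
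if and only if $p>1$, $X$ is an $N$-Euclidean cone, and $f$ is a multiple of $e^{-\sd^2(x_0,\cdot)/4s_*}$, where $x_0$ is a tip and $s_*=\frac t\delta(1-\frac1p)$.
\end{proposition}

\begin{proof}
Sufficiency is \cite[Proposition 3.1]{HKP}. For necessity, choose $p<p_1<q_1<q$ and put
$$t_1=\kappa\Big(\frac1p-\frac1{p_1}\Big),\qquad t_2=\kappa\Big(\frac1{p_1}-\frac1{q_1}\Big),\qquad t_3=\kappa\Big(\frac1{q_1}-\frac1q\Big).$$
By \eqref{K}, $\KK_{p,q}(t)=\KK_{p,p_1}(t_1)\KK_{p_1,q_1}(t_2)\KK_{q_1,q}(t_3)$. Applying \eqref{HKP} to each factor of $\HH_t=\HH_{t_3}\HH_{t_2}\HH_{t_1}$, we see that $\HH_{t_1}f$ is an extremizer for $(p_1,q_1,t_2)$.

By the known case, $X$ is a cone and $\HH_{t_1}f$ is a multiple of $e^{-\sd^2(x_0,\cdot)/4(s_*+t_1)}$, with $x_0$ a tip. On a cone, ${\sf h}(x_0,\cdot,s)=\theta^{-1}(4\pi s)^{-N/2}e^{-\sd^2(x_0,\cdot)/4s}$, see \cite[\S2.3]{HKP}. Since $\HH_{t_1}$ is injective on $L^2$, there is $A>0$ with $\HH_sf=A\,{\sf h}(x_0,\cdot,s_*+s)$ for all $s>0$. As $f$ is bounded, $s_*$ must be positive, that is, $p>1$. Letting $s\to0$ identifies $f$.
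\end{proof}

The second problem asks whether almost equality for the operator norm forces the space to be close to a cone around some point. The answer is positive, uniformly in $p$, $q$, $t$ and $\AVR(X)$.

\begin{theorem}[Almost rigidity]
For every $N>1$ and $\eps>0$ there is $\eta_0=\eta_0(N,\eps)>0$ with the following property. Let $(X,\sd,\sm)$ be an $\RCD(0,N)$ space with $\theta=\AVR(X)>0$, and suppose that
$$\|\HH_t\|_{p,q}\ge e^{-\eta\delta}\,\KK_{p,q}(t)\,\theta^{-\delta}$$
for some $1\le p<q\le\infty$, $t>0$ and $0<\eta\le\eta_0$. Put $r=\sqrt{t/\delta}$. Then there is $x\in X$ such that
$$\theta\le\sv_x(r)\le(1+C\eta^{1/N})\,\theta,\qquad C=C(N),$$
and $(X,r^{-1}\sd,\theta^{-1}r^{-N}\sm,x)$ is $\eps$-pmGH close to an $N$-Euclidean cone with $\AVR=1$, pointed at a tip.
\end{theorem}

\begin{proof}
By \eqref{remainder}, $1-\theta/\sv(r)\le(\eta/c_N)^{1/N}$. For small $\eta_0$, this gives a point $x$ with the stated volume bound. Suppose that the last assertion fails for such points along a sequence of spaces with $\eta\to0$. By \eqref{scales}, the volume ratios of the rescaled spaces at their base points tend to $1$ at every radius. A subsequence converges in the pmGH sense, and by \cite{DG} the limit is a cone with $\AVR=1$, pointed at a tip. This is a contradiction.
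\end{proof}

We close with two questions that our arguments leave open.
\begin{enumerate}
\item Inequality \eqref{remainder} holds for $p=1$ and for $q=\infty$, but we have not shown that its power is optimal there. The truncated cones of Section \ref{sec3} suggest that the best power at these endpoints is $\min\{2,N\}$. Is this so?
\item Does \eqref{remainder} hold for the non-linear heat flow on ${\sf CD}(0,N)$ spaces?
\end{enumerate}

\end{document}
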